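\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{subproof}{\noindent\emph{Subproof.}}{\hfill$\Box$\medskip}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{Every connected graph has an antimagic orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An antimagic orientation of a graph with $m$ edges is an orientation together with a bijection from the arcs to $\{1,\ldots,m\}$ under which no two vertices have the same sum. The sum at a vertex is the total label entering it minus the total label leaving it. In 2010, Hefetz, M\"utze and Schwartz conjectured that every connected graph has an antimagic orientation. This directed counterpart of the Antimagic Labeling Conjecture of Hartsfield and Ringel has remained open even for trees.

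We prove the conjecture of Hefetz, M\"utze and Schwartz, with no assumption on the order or the degrees. The proof also covers every graph with no Eulerian component of odd order. It uses three tools: a trail decomposition that avoids trails of length one, a nearly balanced edge coloring that controls the sign of the imbalance, and an ordering of the trails that keeps the vertex sums apart.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, apart from two auxiliary multigraphs used in the proofs. A graph with $m$ edges is \emph{antimagic} if its edges can be labeled bijectively with $1,\ldots,m$ so that the sums of the labels at the vertices are all different. The subject began with the following problem from 1990.

\begin{conj}[Hartsfield and Ringel \cite{HR}]\label{conj1}
All connected graphs except $K_2$ are antimagic.
\end{conj}

Conjecture \ref{conj1} holds for regular graphs \cite{BBV,CLPZ} and under several density assumptions. Alon et al.\ \cite{AKLRY} needed minimum degree logarithmic in the order, and Eccles \cite{Eccles} needed only a large constant average degree. Deng \cite{Deng} showed that minimum degree 15 suffices in bipartite graphs. Very recently Deng and Yu \cite{DY} showed that minimum degree 7 suffices in all graphs.

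Hefetz, M\"utze and Schwartz \cite{HMS} introduced the directed version. Given an orientation of $G$ and a bijection $f\colon E(G)\to\{1,\ldots,m\}$, the \emph{sum} at a vertex $v$ is
\[
s(v)=\sum_{e\text{ enters }v}f(e)-\sum_{e\text{ leaves }v}f(e).
\]
If the sums are pairwise distinct, the labeled orientation is an \emph{antimagic orientation} of $G$.

\begin{conj}[Hefetz, M\"utze and Schwartz \cite{HMS}]\label{conj2}
Every connected graph has an antimagic orientation.
\end{conj}

An antimagic labeling of a bipartite graph becomes an antimagic orientation when all edges are directed from one side to the other. For bipartite graphs, Conjecture \ref{conj2} is therefore a consequence of Conjecture \ref{conj1}, and \cite{Deng} gives it when the minimum degree is at least 15.

Conjecture \ref{conj2} has been proved for regular graphs \cite{HMS,LSWYZ,Yang}, biregular bipartite graphs \cite{SY1}, graphs of very large maximum degree \cite{YCO}, certain graphs of large or small independence number \cite{SYZ}, and graphs with a dominating clique \cite{AT}. It holds for almost all graphs \cite{DL}. The closest general results are due to Shan \cite{Shan}, who proved it for graphs of minimum degree at least 33 and for bipartite graphs with no vertex of degree 0 or 2. Vertices of degree two have been a persistent obstacle. Shan and Yu \cite{SY2} handled forests in which the vertices of degree other than two are independent, but to our knowledge the case of general trees was open.

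We prove Conjecture \ref{conj2} in full.

\begin{thm}\label{main}
Let $G$ be a graph that is connected or has no Eulerian component of odd order. Then $G$ has an antimagic orientation.
\end{thm}

Here an isolated vertex counts as an Eulerian component of odd order. Thus the theorem also applies to every forest without isolated vertices. Li et al.\ \cite{LSWYZ} proposed dropping connectivity from Conjecture \ref{conj2}; for that question only graphs with an Eulerian component of odd order remain. Our proof uses the signs of the sums in an essential way, and it does not settle Conjecture \ref{conj1}.

If a directed trail is labeled with consecutive integers, each passage through a vertex contributes $-1$ or $+1$ to its sum, according as the labels rise or fall. This observation underlies earlier work on regular graphs \cite{HMS,LSWYZ}. In an irregular graph these contributions accumulate unevenly, so we make rising and falling passages cancel. The first tool is a trail decomposition with long trails (Lemma \ref{long}), which lets a trail absorb an error of one at its end. The second is an edge coloring (Lemma \ref{color}) after which nearly all unabsorbed errors have the same sign. Like the labeling lemma of Deng \cite[Lemma 2.5]{Deng}, it alternates two colors along open trails and departs from alternation at selected passages. The third is an ordering of the trails that extends the familiar device of labeling a path from both ends inward.

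Section 2 contains the lemmas. In Section 3 we reduce $G$ to a multigraph of maximum degree two, order the edges of that multigraph, and then treat two remaining classes of graphs.

\section{Terminology and lemmas}

We write $[p,q]=\{p,p+1,\ldots,q\}$. A vertex is \emph{odd} or \emph{even} according to its degree. A component is \emph{Eulerian} if all its vertices are even, and an \emph{odd tree} is a tree all of whose vertices are odd.

A \emph{trail} is a walk with at least one edge and no repeated edge. It has two \emph{ends}, and it is \emph{open} or \emph{closed} according as they are at different vertices or at the same vertex. Two consecutive edges of a trail form a \emph{passage} through the vertex between them. A \emph{circuit} is a closed trail read cyclically: it has no ends, and its last and first edges form one more passage.

A \emph{good decomposition} of a graph is a partition of its edges into open trails and circuits, with one circuit for each Eulerian component that has an edge and no other circuits, such that each odd vertex is an end of exactly one trail and no even vertex is an end. Every graph has one, by Euler's theorem; see also \cite{BBV,Deng}. In a good decomposition there are $\lfloor d(v)/2\rfloor$ passages through each vertex $v$.

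\begin{lemma}\label{long}
Let $H$ be a connected graph with an odd vertex.
\begin{itemize}
\item[(i)] If $H$ is an odd tree and $e$ is any edge, then $H$ has a good decomposition consisting of $e$ and trails of length two.
\item[(ii)] If $H$ is not an odd tree, then $H$ has a good decomposition with no trail of length one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Direct all other edges away from $e$. An even number of edges leave each vertex, and we pair them.

(ii) Take a good decomposition with the fewest trails of length one, and suppose that $e_0$ is such a trail. Consider the trees in $H$ that are a union of $e_0$ and some trails of length two, and in which every vertex is an end of one of these trails. Let $T$ be a maximal one. Then $T$ is an odd tree, so $T\ne H$. Hence some trail $W$ outside $T$ contains a vertex $u$ of $T$.

The ends of $W$ are not in $T$, since each vertex of $T$ is already an end of another trail. If $W$ had length two, we could add it to $T$. So $u$ splits $W$ into trails $W_1,W_2$, where $W_2$ has length at least two. Decompose $T$ again by (i), taking $e$ to be an edge at $u$. Then replace $e$ and $W$ by the trails $eW_1$ and $W_2$. The result is a good decomposition with fewer trails of length one, a contradiction.
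\end{proof}

A \emph{pocket} of $G$ is a set $\Gamma$ of at least three vertices such that $G[\Gamma]$ is 2-edge-connected, exactly one edge leaves $\Gamma$, and exactly one vertex of $\Gamma$ is odd. That vertex is the \emph{root} of the pocket.

\begin{lemma}\label{pocket}
Pockets with different roots are disjoint. A closed trail that meets a pocket lies inside it. If an open trail meets a pocket and both its ends are odd vertices, then one end is the root.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ and $\Gamma'$ meet and have different roots. The root of $\Gamma$ is not in $\Gamma'$, so the 2-edge-connected graph $G[\Gamma]$ has two edges leaving $\Gamma'$, which is impossible. The other statements hold because a trail cannot use the edge leaving the pocket twice.
\end{proof}

Given a red--blue coloring of the edges, let $r(v)$ and $b(v)$ be the red and blue degrees of $v$, and put
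\[
\varepsilon(v)=\lfloor b(v)/2\rfloor-\lfloor r(v)/2\rfloor .
\]
Call $v$ \emph{exceptional} if $\varepsilon(v)=1$ and $b(v)$ is even.

\begin{lemma}\label{color}
Let $G$ have no Eulerian component of odd order. Then its edges can be colored red and blue so that the following hold.
\begin{itemize}
\item[(i)] Every vertex has $|\varepsilon(v)|\le1$, and every even vertex has $r(v)$ and $b(v)$ both odd.
\item[(ii)] Every exceptional vertex is the root of a pocket, and a red edge joins it to an even vertex of that pocket.
\item[(iii)] If there is an exceptional vertex, then some pocket has a root of odd blue degree.
\end{itemize}
\end{lemma}

\begin{proof}
Start with a good decomposition, and cut one passage at each vertex of degree $3\pmod 4$. Now a vertex carries one end if its degree is $1\pmod4$, three ends if its degree is $3\pmod 4$, and no end if it is even. Some trails may have become closed. Among all decompositions with the same circuits and these numbers of ends, choose one with the fewest closed trails.

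Mark one passage at each vertex of degree $0\pmod4$. We color each trail and circuit so that the color changes at every unmarked passage and at no marked one. Each even vertex has an odd number of unmarked passages. So the rule is consistent on each circuit, whose component has even order. It also follows that an even vertex has $r(v)$ and $b(v)$ odd and $|r(v)-b(v)|\le2$. Each trail has two colorings that obey the rule, and we now choose between them.

An odd vertex has an even number $2j$ of passages, all unmarked. If it carries one end, then $\varepsilon(v)=0$. If it carries three ends, $t$ of them red, then $r(v)=2j+t$ and $b(v)=2j+3-t$. For $t=0,1,2,3$ this gives $\varepsilon(v)=1,1,-1,-1$ respectively. Thus (i) holds in any case, and the exceptional vertices are exactly those with three ends of which one is red.

Let $F$ be the multigraph on the odd vertices whose edges are the trails. Its degrees are $1$ and $3$. Take a spanning tree of a component $K$ of $F$, and fix a vertex $z$ of $K$. Color the trails outside the tree in any way. Then treat the vertices other than $z$ in order of decreasing distance from $z$ in the tree. At each, color the trail leading towards $z$ so that the vertex is not exceptional. This is possible because the two colorings of that trail give different values of $t$. Only $z$ can now be exceptional.

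If $K$ has a vertex of degree one, take it as $z$. Otherwise $K$ is cubic, and its spanning tree has at least two leaves. Each leaf carries two ends of trails outside the tree. If at some leaf both can be made red, do so and take this leaf as $z$. In these cases $K$ has no exceptional vertex.

In the remaining case, every leaf carries a closed trail whose first and last edges have different colors. Take one leaf as $z$, and let $z'$ be another. Since $z'$ is not exceptional, it has $t=2$, so $b(z')$ is odd. Both (ii) and (iii) will follow from the next assertion.

\smallskip
\emph{If a vertex $y$ of a cubic component of $F$ carries a closed trail $L$, then $y$ is the root of a pocket containing $L$.}
\smallskip

Let $W$ be the other trail ending at $y$, and let $w\neq y$ be its other end. The odd vertices of the graph $H=L\cup W$ are $y$ and $w$. Delete the bridges of $H$, and let $\Gamma$ be the vertex set of the component containing $y$. Then $L$ lies in $\Gamma$, so $|\Gamma|\ge3$.

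Suppose that some $x\in\Gamma$ lies on a trail $W'$ other than $L$ and $W$. There is a closed trail in $H$ through $y$ and $x$; let $L'$ be a longest one. Every component of $H-E(L')$ meets $L'$, so no component with an edge is Eulerian. Hence the edges of $H-E(L')$ form one trail from $y$ to $w$. Replacing $L$ and $W$ by these two trails, we may assume that $x$ lies on $L$.

Split both $L$ and $W'$ at $x$, allowing an empty part, and join each part of $L$ to a different part of $W'$. We obtain two trails from $y$ to the ends of $W'$. Both are open, because all three ends at $y$ belonged to $L$ and $W$. This reduces the number of closed trails, a contradiction.

So every edge of $G$ at a vertex of $\Gamma$ belongs to $H$. The vertex $w$ carries three ends and therefore lies on a third trail, so $w\notin\Gamma$. Thus $y$ is the only odd vertex of $\Gamma$. The edges leaving $\Gamma$ are bridges of $H$, and by parity every bridge of $H$ separates $y$ from $w$. Hence exactly one edge leaves $\Gamma$, and $\Gamma$ is a pocket.
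\end{proof}

\section{Proof of the main result}

The proof has three parts. Part 1 reduces $G$ to a multigraph $S$ of maximum degree two, in which each edge stands for an interval of labels. Part 2 orders these intervals when $G$ has an even vertex. Throughout Parts 1 and 2, $G$ has $m$ edges and no Eulerian component of odd order. Part 3 treats graphs with no even vertex and connected Eulerian graphs of odd order.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]\mbox{}

\head{1. The decomposition of $E(G)$.}

\head{1.1. The trails, and the definitions of $\eta$ and $\delta$.}

Color $G$ as in Lemma \ref{color}. For each exceptional vertex $y$, fix a pocket and a red edge $e_y$ as in part (ii) of that lemma. By Lemma \ref{pocket} the edges $e_y$ are disjoint. Both ends of $e_y$ have odd red degree. Let $R$ be the red subgraph with these edges deleted.

Take a good decomposition of $R$, to be specified in Claim \ref{choice}, and regard each $e_y$ as one more red trail. Take a good decomposition of the blue subgraph, using Lemma \ref{long} on each component that has a vertex of odd blue degree. A vertex $v$ is then an end of one red trail if $r(v)$ is odd, and of none otherwise. It has $\lfloor r(v)/2\rfloor$ red passages. The same statements hold for blue.

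Declare all red trails and circuits to be \emph{rising}. Suppose that $v$ has $\varepsilon(v)=1$ and lies in a blue component that is an odd tree. Then $v$ is the middle vertex of a blue trail of length two, and we declare one such trail to be rising. All other blue trails and circuits are \emph{falling}.

Let $\eta(v)$ be the number of falling passages through $v$ minus the number of rising ones. Then $\eta(v)=-1$ at the vertices just considered, and $\eta(v)=\varepsilon(v)$ elsewhere. If $\eta(v)=1$ and $v$ is not exceptional, then $b(v)$ is odd and the blue component of $v$ is not an odd tree. So $v$ is an end of a falling trail of length at least two.

Put $\delta(v)=0$ in the following two cases:
\begin{itemize}
\item[(D1)] $\eta(v)=1$ and $v$ is not exceptional;
\item[(D2)] $\eta(v)=-1$ and $v$ is an end of a red trail of length at least two.
\end{itemize}
In all other cases put $\delta(v)=-\eta(v)$. Thus
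\begin{equation}\label{delta}
\delta(v)=-1\ \text{ if $v$ is exceptional},\qquad \delta(v)\in\{0,1\}\ \text{ otherwise}.
\end{equation}

\head{1.2. The skeleton $S$.}

The \emph{skeleton} $S$ is the multigraph on $V(G)$ whose edges are the open trails, each joining its two ends. An odd vertex of $G$ has degree one in $S$. An even vertex has one red edge and one blue edge in $S$. So the components of $S$ are paths and even cycles, and the colors alternate along them. Cycles of length two are allowed. The words odd and even, applied to vertices, will always refer to $G$.

For each circuit choose a vertex on it as its \emph{base}, and attach the circuit to an open trail ending at the base. The \emph{size} of an edge of $S$ is the total length of its trail and the circuits attached to it. The sizes add up to $m$.

\begin{claim}\label{lift}
Orient $S$ in any way and list its edges in any order. Following this order, cut $[1,m]$ into consecutive intervals $I_\sigma$, where $|I_\sigma|$ is the size of $\sigma$. Then $G$ has an orientation and a bijective labeling by $[1,m]$ such that, for every vertex $v$,
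\begin{equation}\label{sum}
s(v)=\sum_{\sigma\text{ enters }v}x(\sigma,v)-\sum_{\sigma\text{ leaves }v}x(\sigma,v)-\delta(v)
\end{equation}
for some integers $x(\sigma,v)\in I_\sigma$.
\end{claim}

\begin{subproof}
Direct each open trail as it is directed in $S$, and each circuit in either direction. We divide $I_\sigma$ into subintervals, one for the trail $\sigma$ and one for each attached circuit. Each trail or circuit is labeled consecutively along its direction, increasingly if it is rising and decreasingly if it is falling. A circuit starts at its base.

A rising passage contributes $-1$ to the sum, and a falling passage contributes $+1$. The only exception is the passage from the last edge to the first edge of a circuit of length $\ell$. It contributes $-1+\ell$ if the circuit is rising and $1-\ell$ if it is falling. Hence $s(v)$ consists of the signed labels of the end edges at $v$, the term $\eta(v)$, and a correction $\pm\ell$ for each circuit based at $v$.

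Initially let $x(\sigma,v)$ be the label of the end edge of $\sigma$ at $v$. In case (D1), let $[p,q]$ be the labels of the falling trail ending at $v$, so that $p<q$. Its end edge and $\eta(v)$ together contribute $p+1$ or $-(q-1)$. In case (D2), the red trail and $\eta(v)$ similarly contribute $q-1$ or $-(p+1)$. In both cases $\eta(v)$ can be absorbed into $x(\sigma,v)$, which stays in $[p,q]$.

Finally, absorb the correction of each circuit into $x(\sigma,v)$, where $v$ is its base and $\sigma$ is the trail to which it is attached. This moves $x(\sigma,v)$ up or down by $\ell$, in a direction that does not depend on the labels. Place the subinterval of the circuit above that of $\sigma$ in the first case, and below it in the second. Then every $x(\sigma,v)$ lies in $I_\sigma$.
\end{subproof}

\head{1.3. The components of $S$, and the choice of the red trails.}

The length of a component of $S$ is its number of edges in $S$. Concatenating its trails gives a trail of $G$. By Lemma \ref{pocket}, we obtain the following.
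\begin{itemize}
\item[(P)] The component of $S$ containing an even vertex of a pocket is either the path that ends at the root, or a cycle whose trails lie inside the pocket.
\end{itemize}

An exceptional vertex $y$ is an end of a path of length at least two, whose first edge is the red trail $e_y$. If this path has length two, it has only one even vertex. By (P), the pocket of $y$ then contains a cycle of $S$. We choose one and call it the \emph{companion} of $y$.

A path of odd length at least three is \emph{twisted} if the values of $\delta$ at its ends are $-1,-1$ or $-1,1$. Otherwise it is \emph{ordinary}. The two end edges of a path of odd length have the same color, so both end edges of a twisted path are red.

A path of even length has one red and one blue end edge, so at most one of its ends is exceptional. Call it \emph{heavy} if $\delta=1$ at both ends.

A \emph{separator} is an ordinary path, or a cycle that does not lie inside the pocket of an exceptional vertex. In particular, a companion is not a separator.

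\begin{claim}\label{choice}
If $G$ has an even vertex, the decomposition of $R$ can be chosen so that one of the following holds.
\begin{itemize}
\item[(a)] $S$ has a separator.
\item[(b)] $S$ has no separator and no heavy path, but it has a path of even length.
\end{itemize}
\end{claim}

\begin{subproof}
Suppose that no choice gives a separator, and make a choice with the fewest heavy paths.

If there is no exceptional vertex, the component of any even vertex is not a cycle or a path of odd length, since these would be separators. If there is an exceptional vertex, take a pocket whose root has odd blue degree, by Lemma \ref{color}(iii). It is disjoint from the pockets of the exceptional vertices, so it contains no cycle of $S$. By (P), its root is an end of a path of length at least two with a blue end edge. This path is not twisted and cannot be ordinary. In both cases $S$ has a path of even length.

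Suppose that $Q$ is a heavy path, of length $k$. Let $u$ be the end of $Q$ at its red end edge. Since $\delta(u)=1$, we have $\eta(u)=-1$. By (D2), the red trail ending at $u$ is a single edge $uc$, where $c$ is even. This edge belongs to $R$, since $u$ is odd and not exceptional.

As $b(u)$ is even, $\varepsilon(u)=\eta(u)=-1$. So there is a red passage through $u$. It lies on an open trail $W$ of $R$, because $u$ has odd degree in $R$. Let $w_1,w_2$ be the ends of $W$. For $i\in\{1,2\}$, \emph{switching to $w_i$} means splitting $W$ at this passage and appending $uc$ to the part that contains the end $w_i$. This gives a good decomposition of $R$ with trails from $c$ to $w_i$ and from $u$ to $w_{3-i}$. It can change $\delta$ only at $u,c,w_1,w_2$.

Let $Q'$ be the component of $S$ containing $W$. The vertex $u$ lies in no pocket of an exceptional vertex. So any cycle of $S$ with a trail passing through $u$ is a separator, and therefore $Q'$ is a path. If $Q'=Q$, switching to the end of $W$ that is nearer to $c$ along $Q$ creates such a cycle. Hence $Q'\ne Q$.

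Deleting $W$ from $Q'$ leaves two paths. For $i=1,2$, let the one starting at $w_i$ have length $k_i\geq0$ and end at the odd vertex $z_i$. Switching to $w_i$ replaces $Q$ and $Q'$ by two paths. One, say $Q_i$, has length $k+k_i$ and joins the blue end of $Q$ to $z_i$. The other has length $1+k_{3-i}$.

If $k_i$ is odd, then $Q_i$ is ordinary, because it has a blue end edge. So $k_1$ and $k_2$ are even. Then $Q'$ has odd length, and it is a single edge or is twisted. If it is a single edge, switch to $w_1$. Now $z_1=w_1$ is an end of a red trail of length at least two, so $\delta(z_1)\ne1$ by (D2). If $Q'$ is twisted, switch to $w_i$, where $z_i$ is exceptional. In both cases $Q_i$ is not heavy, and the other new path has odd length. The number of heavy paths has decreased, a contradiction.
\end{subproof}

\head{2. The labeling when $G$ has an even vertex.}

Choose $S$ as in Claim \ref{choice}. We orient it so that each vertex is a source or a sink of $S$; each component has two such orientations. By Claim \ref{lift}, it remains to choose between them and to list the edges of $S$. The list starts with short \emph{groups} of consecutive edges, which contain all edges incident with odd vertices. The other edges follow in \emph{rounds}.

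\head{2.1. The groups.}

Let $v$ be an odd vertex with $\delta(v)=i$, and let $\sigma$ be its edge in $S$. We say that $\sigma$ is of kind $P_i$ if $v$ is a sink, and of kind $N_i$ if $v$ is a source. By \eqref{sum},
\begin{equation}\label{ends}
s(v)\in I_\sigma-i\ \text{ for kind }P_i,\qquad -s(v)\in I_\sigma+i\ \text{ for kind }N_i .
\end{equation}

\emph{Paths of length one.} Neither end is exceptional. The edge forms a group of type $\ty A_{ij}$, where $\delta=i$ at the sink and $\delta=j$ at the source. We orient it so that $i\geq j$.

\emph{Paths of odd length at least three.} The two end edges form a group. We choose the orientation, and the order within the group, as follows.
\begin{itemize}
\item An ordinary path gives $N_1P_1$, $N_0P_1$, $P_0N_0$ or $P_0N_{-1}$. These groups have type $\ty O$.
\item A twisted path with values $-1,-1$ gives $P_{-1}N_{-1}$, of type $\ty T$.
\item A twisted path with values $-1,1$ gives $P_1N_{-1}$, of type $\ty T'$, in case (a). It gives $P_{-1}N_1$, of type $\ty T''$, in case (b).
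\end{itemize}

\emph{Cycles.} Orient each cycle in either way and select one of its edges. Unless the cycle is a companion, this edge forms a group of type $\ty C$.

\emph{Paths of even length.} Make both ends sinks. Number the edges $\sigma_1,\ldots,\sigma_k$ so that $\sigma_1$ is of kind $P_i$ and $\sigma_k$ is of kind $P_j$, with $i\geq j$. Then $i\in\{0,1\}$. The edge $\sigma_1$ forms a group of type $\ty X_i$. A second group starts with $\sigma_k$, and has type $\ty Y_1$ if $j=1$ and type $\ty Y_0$ otherwise. If $k\ge4$, this group is $\sigma_k\sigma_2$. If $k=2$ and $j=-1$, it consists of $\sigma_k$ followed by the selected edge of the companion of the exceptional end. Otherwise it is $\sigma_k$ alone. Thus an edge of kind $P_{-1}$ is always followed by another edge of its group.

Each group accounts for at most one odd sink and at most one odd source. Suppose that the intervals of its edges together make up $[p,q]$. Since all these intervals are nonempty, \eqref{ends} confines the corresponding sums to the \emph{windows} in Table \ref{tab}.

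\begin{table}[ht]
\begin{tabular}{|l|c|c|}\hline
type & $s(v)$ at the odd sink & $-s(v)$ at the odd source\\ \hline
$\ty A_{00}$, $\ty T$ & $[p,q]$ & $[p,q]$\\
$\ty A_{10}$, $\ty T'$ & $[p-1,q-1]$ & $[p,q]$\\
$\ty A_{11}$ & $[p-1,q-1]$ & $[p+1,q+1]$\\
$\ty T''$ & $[p,q]$ & $[p+1,q+1]$\\
$\ty O$ & $[p,q-1]$ & $[p,q]$\\
$\ty C$ & none & none\\
$\ty X_1$, $\ty Y_1$ & $[p-1,q-1]$ & none\\
$\ty X_0$, $\ty Y_0$ & $[p,q]$ & none\\ \hline
\end{tabular}
\medskip
\caption{The windows of a group that receives the labels $[p,q]$.}\label{tab}
\end{table}

\head{2.2. The order of the edges.}

\noindent\textbf{Step 1.} List the groups by type, according to the case of Claim \ref{choice}:
\begin{align*}
\text{(a)}\quad&\ty X_1,\ \ty X_0,\ \ty A_{00},\ \ty T,\ \ty C,\ \ty O,\ \ty T',\ \ty A_{10},\ \ty A_{11},\ \ty Y_1,\ \ty Y_0;\\
\text{(b)}\quad&\ty A_{10},\ \ty A_{11},\ \ty X_1,\ \ty X_0,\ \ty A_{00},\ \ty T,\ \ty C,\ \ty T'',\ \ty Y_0.
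\end{align*}
In case (a) there is a group of type $\ty C$ or $\ty O$. In case (b) there is an $\ty X$-group, and there is none of type $\ty O$ or $\ty Y_1$.

We list the paths of even length in the same order in the $\ty X$-groups as in the $\ty Y$-groups. To do so, take first those with types $(\ty X_1,\ty Y_1)$, then those with $(\ty X_1,\ty Y_0)$, and then those with $(\ty X_0,\ty Y_0)$.

\medskip
\noindent\textbf{Step 2.} Assign a round to each edge in a component of length at least two. The edges of the $\ty X$-groups form round $0$. What remains of each such component can be written as a sequence $\tau_1,\ldots,\tau_h$ of consecutive edges with $h$ odd, as follows.
\begin{itemize}
\item For a path of odd length, take the whole path.
\item For a path of even length, take $\sigma_2,\ldots,\sigma_k$.
\item For a cycle, start and finish with the selected edge, so that $\tau_1=\tau_h$.
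\end{itemize}
Put $\tau_i$ in round $\min\{i,h+1-i\}$.

Round $1$ consists exactly of the edges in the groups other than the $\ty A$- and $\ty X$-groups. It comes after round $0$ in the list. The edges of one component in round $1$ are consecutive, so round $1$ defines a linear order $\prec$ on the components of length at least two. By Step 1, round $0$ also follows $\prec$.

After all the groups, list round $2$, then round $3$, and so on. Within each round, list the components in the order $\prec$. Now apply Claim \ref{lift}.

\head{2.3. The sums are distinct.}

\begin{claim}\label{oddsums}
The odd vertices have distinct sums. These are nonnegative at sinks and negative at sources.
\end{claim}

\begin{subproof}
The signs can be read from Table \ref{tab}. Two sink windows can meet only if a group whose window contains its own $q$ is directly followed by a group whose window contains its own $p-1$. In order (b) all groups of the latter sort come first. In order (a) they either come first or lie in the run $\ty T',\ty A_{10},\ty A_{11},\ty Y_1$. That run is directly preceded by a group of type $\ty C$ or $\ty O$. So the sink windows are disjoint.

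Two source windows can meet only if a group of type $\ty A_{11}$ or $\ty T''$ is directly followed by a group whose source window contains its own $p$. But a group of either type can be directly followed only by another of the same type, an $\ty X$-group or a $\ty Y$-group. So the source windows are disjoint.
\end{subproof}

\begin{claim}\label{evensums}
The even vertices have distinct sums, and these differ from the sums at the odd vertices.
\end{claim}

\begin{subproof}
Each even vertex is incident with a \emph{lower} edge in some round $j$ and an \emph{upper} edge in round $j+1$. If $j=0$, it is the only such vertex in its component, and it is a source. If $j\geq1$, its component has two such vertices. One lies between $\tau_j$ and $\tau_{j+1}$, and the other between $\tau_{h-j}$ and $\tau_{h+1-j}$. They are $h-2j$ steps apart, which is odd, so one is a source and the other is a sink.

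Order the even sinks first by $j$ and then by $\prec$. If $v$ precedes $v'$, then the lower edge of $v$ is listed before the lower edge of $v'$, and the same holds for their upper edges. By \eqref{sum},
\[
s(v')+\delta(v')\geq s(v)+\delta(v)+2 .
\]
Even vertices are not exceptional, so \eqref{delta} gives $s(v')>s(v)$. In the same way, the even sources have distinct sums.

Let $\alpha$ be the largest label in a group. By Table \ref{tab}, an odd sink has $s(v)\le\alpha$. The upper edge of an even sink is in round $2$ or later, so an even sink has
\[
s(v)\geq 1+(\alpha+1)-1=\alpha+1 .
\]
Let $\beta$ be the largest label in a group other than a $\ty Y$-group. An odd source has $-s(v)\le\beta+1$. The upper edge of an even source is in a $\ty Y$-group or in round $2$ or later, so an even source has
\[
-s(v)\geq 1+(\beta+1)=\beta+2 .
\]
Thus the even sinks have larger sums, and the even sources have smaller sums, than all odd vertices.
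\end{subproof}

Claims \ref{oddsums} and \ref{evensums} prove the theorem for graphs that have an even vertex and no Eulerian component of odd order.

\head{3. The remaining graphs.}

\noindent\textbf{Case 1.} \emph{All vertices of $G$ are odd.}

\smallskip
Suppose first that every edge is incident with a leaf, so that $G$ is a union of stars. Apply Sections 1.1 and 1.2 of this proof. Every component of $S$ is a single edge with a leaf of $G$ as an end, and $\delta=0$ at a leaf. Hence only the types $\ty A_{10}$ and $\ty A_{00}$ occur. Listing them in this order makes the windows disjoint.

Otherwise choose an edge $uv$ whose ends both have degree at least three, and let $G'=G-uv$. The only even vertices of $G'$ are $u$ and $v$. Each has an odd neighbor, so $G'$ has no Eulerian component. Construct the skeleton $S$ of $G'$. There is no exceptional vertex, since Lemmas \ref{pocket} and \ref{color} would then give two disjoint pockets, and hence at least four even vertices.

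The vertices $u$ and $v$ are adjacent in $S$ or lie in different components of $S$. So we can orient $S$ with $u$ a sink and $v$ a source. Orient the paths of length one as before, and list the edges in this order:
\begin{itemize}
\item[1)] the types $\ty A_{10}$ and then $\ty A_{11}$;
\item[2)] the two edges leaving $v$, with kind $P_1$ first, then kind $P_0$, then any edge to $u$;
\item[3)] the type $\ty A_{00}$;
\item[4)] the remaining edges entering $u$, with kind $N_0$ before kind $N_1$.
\end{itemize}
Apply Claim \ref{lift} to $G'$, with the labels $[1,m-1]$. Among the odd sinks, those with $\delta=1$ all come before those with $\delta=0$. Among the odd sources, no edge of kind $N_1$ is directly followed by one of kind $N_0$, because the edges in 2) have no odd source. By \eqref{ends}, the odd vertices of $G'$ have distinct sums, all in $[-m,m-1]$.

By \eqref{sum}, we also have $s(u)\ge2$ and $s(v)\le-3$. Add the arc from $v$ to $u$ with label $m$. Then $s(u)\geq m+2$ and $s(v)\le-m-3$, and the orientation is antimagic.

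\medskip
\noindent\textbf{Case 2.} \emph{$G$ is connected and Eulerian, and has odd order.}

\smallskip
A single vertex needs no argument. Otherwise fix a vertex $z$ and an Euler circuit. Mark one passage at each vertex $v\ne z$ of degree $0\pmod4$. Mark one passage at $z$ if its degree is $2\pmod4$. The number of unmarked passages is even at $z$ and odd at every other vertex, so their total number is even. We can therefore color the circuit so that the color changes exactly at the unmarked passages.

Every $v\ne z$ satisfies Lemma \ref{color}(i). At $z$, both $r(z)$ and $b(z)$ are even, and $|\varepsilon(z)|\le1$. Apply Sections 1.1 and 1.2 of this proof with no vertex treated as exceptional. The vertex $z$ is not an end of any trail; leave it out of $S$, and do not use it as a base. The proof of Claim \ref{lift} gives \eqref{sum} for all $v\ne z$, and it gives $s(z)=\varepsilon(z)$.

Now $S$ is a union of even cycles, and we list its edges as in Part 2. By the proof of Claim \ref{evensums}, the vertices other than $z$ have distinct sums, each of absolute value at least $2$. Since $|s(z)|\le1$, the orientation is antimagic.
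\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{HR} N. Hartsfield and G. Ringel, Pearls in Graph Theory: A Comprehensive Introduction, Academic Press, Boston, 1990.

\bibitem{BBV} K. B\'erczi, A. Bern\'ath, and M. Vizer, Regular graphs are antimagic, Electron. J. Combin. 22 (2015), no. 3, Paper 3.34.

\bibitem{CLPZ} F.-H. Chang, Y.-C. Liang, Z. Pan, and X. Zhu, Antimagic labeling of regular graphs, J. Graph Theory 82 (2016), 339--349.

\bibitem{AKLRY} N. Alon, G. Kaplan, A. Lev, Y. Roditty, and R. Yuster, Dense graphs are antimagic, J. Graph Theory 47 (2004), 297--309.

\bibitem{Eccles} T. Eccles, Graphs of large linear size are antimagic, J. Graph Theory 81 (2016), 236--261.

\bibitem{Deng} K. Deng, Bipartite graphs with minimum degree at least 15 are antimagic, arXiv:2507.17302.

\bibitem{DY} K. Deng and X. Yu, Weighted antimagic labelings of graphs of minimum degree at least seven, arXiv:2612.08507.

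\bibitem{HMS} D. Hefetz, T. M\"utze, and J. Schwartz, On antimagic directed graphs, J. Graph Theory 64 (2010), 219--232.

\bibitem{LSWYZ} T. Li, Z.-X. Song, G. Wang, D. Yang, and C.-Q. Zhang, Antimagic orientations of even regular graphs, J. Graph Theory 90 (2019), 46--53.

\bibitem{Yang} D. Yang, A note on antimagic orientations of even regular graphs, arXiv:1811.01904.

\bibitem{SY1} S. Shan and X. Yu, Antimagic orientation of biregular bipartite graphs, arXiv:1706.07336.

\bibitem{YCO} D. Yang, J. Carlson, A. Owens, K. E. Perry, I. Singgih, Z.-X. Song, F. Zhang, and X. Zhang, Antimagic orientations of graphs with large maximum degree, arXiv:1908.06072.

\bibitem{SYZ} Z.-X. Song, D. Yang, and F. Zhang, Antimagic orientations of graphs with given independence number, arXiv:1909.10928.

\bibitem{AT} A. Al-Taweel, Antimagic orientations of graphs with a dominating clique, arXiv:2608.00209.

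\bibitem{DL} E. Dhananjaya and W.-T. Li, Every connected graph admits a local antimagic orientation and almost every graph admits an antimagic orientation, arXiv:2402.10472.

\bibitem{Shan} S. Shan, Antimagic orientation of graphs with minimum degree at least 33, J. Graph Theory 98 (2021), 676--690.

\bibitem{SY2} S. Shan and X. Yu, Antimagic orientation of forests, arXiv:2111.03809.

\end{thebibliography}
\end{document}
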